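\documentclass[oneside,a4paper,12pt]{amsart}
\usepackage{mathptmx,amssymb,mathrsfs}
\usepackage[scale={.7,.8}]{geometry}
\usepackage[colorlinks]{hyperref}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\theoremstyle{definition}
\newtheorem*{definition}{Definition}
\newcommand{\st}{\mathbf{E}}
\newcommand{\re}{\mathbb{R}}
\newcommand{\se}{\mathbb{E}}
\newcommand{\p}{\mathbb{P}}
\newcommand{\F}{\mathscr{F}}
\newcommand{\G}{\mathscr{G}}
\newcommand{\eps}{\varepsilon}
\newcommand{\cadlag}{c\`adl\`ag}
\DeclareMathOperator{\Real}{Re}

\title[The time change representation of affine processes]
{A short proof of the time change representation of affine processes on
$\mathbb{R}_+^m\times\mathbb{R}^n$}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{60J80, 60G51, 60J25}
\keywords{Affine processes, L\'evy processes, multiparameter time change,
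pathwise uniqueness, Wald's identity}

\begin{document}
\begin{abstract}
We give a short proof of the theorem of Caballero, P\'erez Garmendia and Uribe
Bravo which represents affine processes on $\mathbb{R}_+^m\times\mathbb{R}^n$ as
the pathwise unique solutions of a multiparameter time change equation driven by
L\'evy processes. All solutions, adapted or not, are trapped between two
non-anticipating Euler polygons, and the gap between the polygons is closed by
Wald's identity and Gronwall's lemma. One exponential martingale then yields both
the Markov property and the affine property. No moments are assumed, explosion and
killing are allowed, and neither stochastic integration nor the one-dimensional
theory is used.
\end{abstract}
\maketitle

\section{Introduction}

The class of affine processes on $\st=\re_+^m\times\re^n$ brings together L\'evy
processes, processes of Ornstein--Uhlenbeck type and multitype continuous-state
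branching processes with immigration. It was classified by Duffie, Filipovi\'c and
Schachermayer \cite{DFS}. Its usefulness in population models and in finance comes
from the fact that transition laws can be computed by solving an ordinary
differential equation.

Let $(\p_z,z\in\st)$ be a time-homogeneous and stochastically continuous Markov
family, with $Z_0=z$ under $\p_z$. The paths of $Z$ are \cadlag\ in $\st$ up to a
lifetime, after which they stay at an isolated cemetery point $\Delta$. Functions
on $\st$ are taken to vanish at $\Delta$.

\begin{definition}
The family is \emph{affine} if there are functions $\Phi$ and $\psi$ such that
\begin{equation}\label{affine}
\se_z\bigl(e^{u\cdot Z_t}\bigr)=\Phi(t,u)\,e^{z\cdot\psi(t,u)}
\end{equation}
for all $z\in\st$, $t\geq0$ and $u\in(-\infty,0)^m\times i\re^n$.
\end{definition}

Our aim is a simple proof of the main result of Caballero, P\'erez Garmendia and
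Uribe Bravo \cite[Theorem 1]{CPU17}, in the following form.

\begin{theorem}\label{main}
Let $X^1,\dots,X^m,Y$ be independent, possibly killed, L\'evy processes on
$\re^{m+n}$. For $1\leq i,j\leq m$, assume that the coordinate $Y^j$ is a
subordinator, that $X^{i,j}$ is a subordinator if $i\neq j$, and that $X^{i,i}$ has
no negative jumps. Let $\beta$ be a real $n\times n$ matrix. For each $z\in\st$,
almost surely, the system
\begin{equation}\label{tce}
\begin{cases}
Z^j_t=z_j+\sum_{i=1}^m X^{i,j}\circ C^i_t+Y^j_t, & 1\leq j\leq m,\\[2pt]
Z^{m+j}_t=z_{m+j}+\sum_{i=1}^m X^{i,m+j}\circ C^i_t+Y^{m+j}_t
 +\sum_{i=1}^n C^{m+i}_t\beta_{i,j}, & 1\leq j\leq n,
\end{cases}
\end{equation}
where $C^i_t=\int_0^tZ^i_s\,ds$, has exactly one $\st$-valued solution, defined up
to explosion or killing. The laws of these solutions form an affine Markov family,
and all affine Markov families on $\st$ arise in this way.
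\end{theorem}

Uniqueness is meant path by path: outside one null set, which may depend on $z$,
every $\st$-valued function that satisfies \eqref{tce} on an interval $[0,T]$ is a
restriction of $Z$. Explosion means that $C^1+\dots+C^m$ becomes infinite. A killed
L\'evy process is an ordinary one together with an independent exponential
lifetime. The system is solved with the ordinary processes, and $Z$ is sent to
$\Delta$ when it explodes or when one of the clocks $C^1_t,\dots,C^m_t,t$ reaches
the lifetime of the process it drives.

The statement differs in two ways from that of the January 2015 version of
\cite{CPU17}. We make killing explicit, and we do not ask that the Gaussian part of
$X^{i,i}$ be independent of the last $n$ coordinates of $X^i$. Both changes enlarge
the class of driving processes, and both are needed for the last assertion: an
affine process may be killed, and it may have such a correlation, as in the Heston
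model.

Equation \eqref{tce} extends the transformation of Lamperti \cite{Lam} and is an
instance of the multiparameter time changes of Kurtz \cite{KurA}. Kallsen
\cite{Kal} obtained the representation in law. The case $m=1$, $n=0$ was solved
pathwise in \cite{CPU13}, and Gabrielli and Teichmann \cite{GT} constructed strong
solutions under a first moment condition. The only proof of the whole theorem that
we know of is the one in \cite{CPU17}; later papers such as \cite{CM,CL} take the
representation as given.

The hard part is uniqueness. The clocks solve a differential equation with an
irregular right-hand side, and for general driving functions uniqueness is false,
as $\dot c=\sqrt c$ shows. In \cite{CPU17} the problem is reduced, by induction on
the dimension, to excluding \emph{spontaneous generation}. This is done with
Rogozin's theorem on the small time behaviour of L\'evy processes \cite{Rog}, the
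one-dimensional results of \cite{CPU13}, and a strong Markov property at the first
instant of spontaneous generation. Existence is obtained there by pasting
one-dimensional Lamperti transforms and passing to a limit. The law is identified
by stochastic calculus, first for $n=0$, then for $\beta=0$, and then in general.

We replace these steps as follows. Draw one Euler polygon which runs slightly too
fast and another which runs slightly too slowly. Every solution lies between them.
The polygons do not look ahead, so after a truncation Wald's identity applies to
them. In expectation, it turns the irregular equation for their difference into a
\emph{linear} inequality, and Gronwall's lemma finishes the argument. The same
polygons give existence and adaptedness. We never examine what happens when a
coordinate of $Z$ vanishes.

Several ingredients are borrowed. The monotonicity of \eqref{tce} and the
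construction of a maximal solution from above appear in \cite{CPU17}, and go back
to Kamke \cite{Kam} for continuous equations. Our rule for choosing the steps of
the polygons is the one used for pathwise integration by Bichteler \cite{Bic}.
Multiparameter optional sampling is due to Kurtz \cite{KurB}. Controlling the
difference of two adapted solutions through its mean, after removing the large
jumps, is familiar from stochastic differential equations \cite{YW,FL,BLP}. Running
the Riccati flow backwards to identify the law is standard and is also done in
\cite{CPU17}. What we have not seen before is the use of two non-anticipating
barriers to reduce path by path uniqueness for \eqref{tce} to Wald's identity. The
stability theorem \cite[Theorem 2]{CPU17} is not treated here.

The paper has three more sections. Section \ref{prelim} states the two results on
affine processes that we quote; both are also quoted in \cite{CPU17}, and neither
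concerns time changes. Section \ref{pathwise} proves existence and uniqueness for
the first $m$ equations. Section \ref{law} adds the real coordinates and computes
the law of the solution.

\section{Preliminaries on affine processes}\label{prelim}

From now on $Y,X^1,\dots,X^m$ denote the processes without killing, and
$\gamma_0,\gamma_1,\dots,\gamma_m\geq0$ are their killing rates. Let
\[
U=\{u\in\mathbb{C}^{m+n}:\ \Real u_j<0\text{ for }j\leq m,\
\Real u_j=0\text{ for }j>m\}.
\]
For $u$ in the closure $\overline U$ we have $|e^{u\cdot Y_t}|\leq1$ and
$|e^{u\cdot X^i_t}|\leq e^{(\Real u_i)X^{i,i}_t}$. The last variable is integrable
because $X^{i,i}$ has no negative jumps \cite[Theorem 25.17]{Sato}. So we can
define continuous functions $F$ and $R=(R_1,\dots,R_{m+n})$ on $\overline U$ by
\begin{equation}\label{exponents}
\se\bigl(e^{u\cdot Y_t}\bigr)=e^{t(F(u)+\gamma_0)},\quad
\se\bigl(e^{u\cdot X^i_t}\bigr)=e^{t(R_i(u)+\gamma_i)},\quad
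R_{m+i}(u)=\sum_{j=1}^n\beta_{i,j}u_{m+j}.
\end{equation}
By the L\'evy--Khintchine formula, the pairs $(F,R)$ so obtained are exactly those
given by the admissible parameters of \cite[Definition 2.6]{DFS}. We use the
following two results.

\begin{description}
\item[P1] (\cite[Propositions 6.1 and 6.4]{DFS}.) For $u\in U$, the Riccati
equations
\[
\partial_t\psi(t,u)=R(\psi(t,u)),\quad\psi(0,u)=u,\qquad
\phi(t,u)=\int_0^tF(\psi(s,u))\,ds
\]
have a unique solution on $[0,\infty)$ with $\psi(t,u)\in U$ for all $t$. The
functions $\phi$ and $\psi$ extend to continuous functions on
$\re_+\times\overline U$.
\item[P2] (\cite[Theorem 5.1]{KST} and \cite[Theorem 2.7]{DFS}.) For every affine
Markov family on $\st$ there is a pair $(F,R)$ of the form \eqref{exponents} such
that $\se_z(e^{u\cdot Z_t})=e^{\phi(t,u)+z\cdot\psi(t,u)}$ for $u\in U$, with
$\phi$ and $\psi$ as in \textbf{P1}.
\end{description}

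The first is a statement about ordinary differential equations. The second is
needed only for the last assertion of Theorem \ref{main}. (Its sources impose
\eqref{affine} for $u\in i\re^{m+n}$. This follows from our definition: by
\eqref{affine}, the laws $p_z$ of $Z_t$ on $\st$ depend continuously on $z$ and
satisfy $p_z*p_{z'}=p_0*p_{z+z'}$, so their Fourier transforms have the required
form.)

\section{Pathwise analysis of the time change equation}\label{pathwise}

Inequalities between vectors, including strict ones, are meant in every coordinate.
Positive parts and the addition of a scalar also act on every coordinate, and
$|\cdot|$ is the maximum norm.

\subsection{Monotonicity, Euler polygons and existence}

Let $f^1,\dots,f^m,g$ be \cadlag\ functions from $\re_+$ to $\re^m$ which satisfy
\begin{description}
\item[H] $f^i(0)=0\leq g(0)$; the coordinates $g^j$, and $f^{i,j}$ for $i\neq j$,
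are non-decreasing; and $f^{j,j}$ has no negative jumps.
\end{description}
Consider the vector field
\[
b(t,x)=g(t)+\sum_{i=1}^mf^i(x_i),\qquad t\geq0,\ x\in\re_+^m.
\]
By \textbf{H},
\begin{equation}\label{mono}
b^j(s,x)\leq b^j(t,y)\quad\text{whenever $s\leq t$, $x\leq y$ and $x_j=y_j$.}
\end{equation}
Also, if $c$ is continuous and non-decreasing, then $t\mapsto b(t,c(t))$ is
\cadlag\ and has no negative jumps.

\begin{definition}
Let $c$ be continuous and non-decreasing on an interval starting at $0$. We call
$c$ a \emph{solution} if $c(t)=\int_0^tb(s,c(s))\,ds$ on that interval. Given a
bounded right-continuous function $\eps$, we call $c$ a \emph{solution with error
$\eps$} if
\[
c(t)=\int_0^t\bigl[b(s,c(s))+\eps(s)\bigr]^+ds.
\]
\end{definition}
A solution has a non-negative right derivative, so it is a solution with error $0$.

\begin{lemma}\label{comparison}
If $c$ and $\tilde c$ are solutions on $[0,T]$ with errors $\eps<\tilde\eps$, then
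$c\leq\tilde c$.
\end{lemma}
\begin{proof}
Let $[0,\tau]$ be the largest interval on which $c\leq\tilde c$, and suppose that
$\tau<T$. If $c^j(\tau)=\tilde c^j(\tau)$, then \eqref{mono} gives
\[
b^j(t,c(t))+\eps^j(t)<b^j(t,\tilde c(t))+\tilde\eps^j(t)
\]
at $t=\tau$, and hence on a right neighbourhood of $\tau$. Taking positive parts
and integrating, we get $c^j\leq\tilde c^j$ on that neighbourhood. If
$c^j(\tau)<\tilde c^j(\tau)$, the same conclusion holds by continuity. This
contradicts the choice of $\tau$.
\end{proof}

\begin{lemma}\label{polygons}
Suppose that $f^1,\dots,f^m$ are bounded. For every real $\delta\neq0$ there is a
solution $c^\delta$ on $[0,\infty)$ with an error $\eps$ such that
$|\eps-\delta|\leq|\delta|/2$. It depends measurably on $(f,g)$. Whether
$c^\delta(t)<x$ holds depends only on the restrictions of $f^i$ to $[0,x_i]$ and of
$g$ to $[0,t]$.
\end{lemma}
\begin{proof}
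Put $t_0=0$ and $c(0)=0$. Once $c$ has been drawn up to time $t_k<\infty$, let
$b_k=b(t_k,c(t_k))$ and follow the ray
\[
c(t)=c(t_k)+(t-t_k)[b_k+\delta]^+
\quad\text{until}\quad
t_{k+1}=\inf\{t>t_k:|b(t,c(t))-b_k|>|\delta|/2\},
\]
where the infimum is computed along the ray. By right-continuity, $t_{k+1}>t_k$,
and $|b_{k+1}-b_k|\geq|\delta|/2$ if $t_{k+1}<\infty$. Suppose that $(t_k)$ had a
finite limit. The slopes would be bounded, so $c(t_k)$ would increase to a finite
limit. Then $b_k$ would converge, since $f^i$ and $g$ have left limits, and this is
absurd. Thus $c^\delta=c$ is defined on $[0,\infty)$. Its error on $[t_k,t_{k+1})$
is $\eps(t)=\delta+b_k-b(t,c(t))$, which obeys the stated bound.

The infimum can be taken over rational $t$, so measurability follows by induction
on $k$. Finally, suppose that $c^\delta(t)<x$, and change $(f,g)$ without changing
the stated restrictions. The field is unchanged on $[0,t]\times\prod_i[0,x_i]$. By
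induction, so are the nodes $t_k<t$ and the slopes chosen at them, and therefore so
is $c^\delta(t)$.
\end{proof}

\begin{lemma}\label{existence}
Suppose that $f^1,\dots,f^m$ are bounded. As $\delta\downarrow0$ along the sequence
$4^{-k}$, the polygons $c^\delta$ decrease to a solution $c$ on $[0,\infty)$. Every
solution $\tilde c$ on an interval $[0,T]$ satisfies $c^{-\delta}\leq\tilde c\leq c$
there, for all $\delta>0$.
\end{lemma}
\begin{proof}
The errors decrease strictly along the sequence, so the polygons decrease by Lemma
\ref{comparison}. The same lemma gives $c^{-\delta}\leq\tilde c\leq c^\delta$, and
hence the last assertion. Since the $f^i$ are right-continuous,
$b(s,c^\delta(s))\to b(s,c(s))$ for every $s$. By bounded convergence,
$c(t)=\int_0^t[b(s,c(s))]^+ds$.

It remains to see that $h(t)=b^j(t,c(t))$ is non-negative. Suppose that $h(t)<0$,
and let $s=\sup\{r\leq t:h(r)\geq0\}$; recall that $h(0)\geq0$. As $h$ has no
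negative jumps, $h(s)\geq0$. As $h<0$ on $(s,t]$, we have $c^j(s)=c^j(t)$. Now
\eqref{mono} gives $h(t)\geq h(s)\geq0$, a contradiction.
\end{proof}

\subsection{Uniqueness in the stochastic setting}

For $a=(x,t)\in\re_+^m\times\re_+$, let $\F_a=\F_{x,t}$ be generated by the null
sets, by each $X^i$ on $[0,x_i]$ and by $Y$ on $[0,t]$. We need only the following
elementary case of Kurtz's optional sampling theorem.

\begin{lemma}\label{sampling}
Let $\xi$ be integrable, and suppose that $M_a=\se(\xi\mid\F_a)$ is
right-continuous in $a$, with $\sup_a|M_a|$ integrable. Let $S$ be a random vector
in $\re_+^{m+1}$ and $A$ an event such that $A\cap\{S<a\}\in\F_a$ for all $a$. Then
$\se(M_S;A)=\se(\xi;A)$.
\end{lemma}
\begin{proof}
Let $S_k$ be the least point of $2^{-k}\mathbb{Z}^{m+1}$ with $S_k>S$. If $a>0$ is
a point of this lattice and $(\mathbf e_i)$ is the canonical basis, then
\[
A\cap\{S_k=a\}=(A\cap\{S<a\})\setminus\bigcup_i\,(A\cap\{S<a-2^{-k}\mathbf e_i\})
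\in\F_a.
\]
Hence $\se(M_a;A,S_k=a)=\se(\xi;A,S_k=a)$. Sum over $a$ and let $k\to\infty$, using
dominated convergence.
\end{proof}

Now let $f^i$ and $g$ be the first $m$ coordinates of $X^i$ and of $z+Y$. They
satisfy \textbf{H}. Solutions in the sense of this section are precisely the
primitives $C=(C^1,\dots,C^m)$ of non-negative solutions to the first $m$ equations
of \eqref{tce}.

\begin{proposition}\label{uniqueness}
Almost surely, there are $\zeta\in(0,\infty]$ and a solution $C$ on $[0,\zeta)$
such that $C$ is unbounded if $\zeta<\infty$, and every solution on an interval
$[0,T]$ is a restriction of $C$. If we put $C_t=\infty$ for $t\geq\zeta$, then
\begin{equation}\label{stopping}
\{C_t<x\}\in\F_{x,t}\quad\text{for all }x\in\re_+^m,\ t\geq0.
\end{equation}
\end{proposition}
\begin{proof}
\emph{Step 1: truncated drivers.} Fix an integer $K\geq1$. In this step, $f^i$ is
modified by removing its jumps of norm greater than $K$ and then stopping it at
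time $K$. Hypothesis \textbf{H} still holds and the paths of $f^i$ are bounded. A
L\'evy process with bounded jumps has moments of all orders
\cite[Theorem 25.3]{Sato}, so $\sup|f^i|$ is integrable by Doob's inequality. Put
$\mu_{i,j}=\se(f^{i,j}(1))$ and $\mu=\max_{i,j}|\mu_{i,j}|$.

Let $\overline C$ be the solution given by Lemma \ref{existence}. For $\delta>0$,
let $\underline C$ be the polygon $c^{-\delta}$. By Lemma \ref{polygons}, the event
$\{c^{\pm\delta}(t)<x\}$ is unchanged when the drivers are stopped at $(x,t)$, so
every polygon satisfies \eqref{stopping}. So does $\overline C$, being a decreasing
limit of polygons. Let $V$ be either $\overline C_s$ or $\underline C_s$. Apply
Lemma \ref{sampling} to $S=(V,s)$, $A=\Omega$ and
$M_{x,t}=f^{i,j}(x_i)-\mu_{i,j}(x_i\wedge K)$. This gives Wald's identity
\begin{equation}\label{wald}
\se\bigl(f^{i,j}(V^i)\bigr)=\mu_{i,j}\,\se(V^i\wedge K).
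\end{equation}

The difference $D=\overline C-\underline C$ is non-negative by Lemma
\ref{existence}. The right derivative of $\underline C$ is at least
$b(s,\underline C_s)-2\delta$. On subtracting, $g$ cancels and we obtain
\[
D^j_t\leq2\delta t+\sum_{i=1}^m\int_0^t
\Bigl[f^{i,j}\bigl(\overline C^i_s\bigr)-f^{i,j}\bigl(\underline C^i_s\bigr)\Bigr]ds.
\]
In particular, $d(t)=\sum_j\se(D^j_t)$ is locally bounded. By \eqref{wald}, the
integrand has mean at most $\mu\,\se(D^i_s)$. Therefore
$d(t)\leq2m\delta t+m\mu\int_0^td(s)\,ds$, and Gronwall's lemma yields
\[
d(t)\leq2m\delta t\,e^{m\mu t}.
\]
It follows that, almost surely, $\sup_kc^{-1/k}(t)=\overline C_t$ for all rational
$t$. On this event, Lemma \ref{existence} and continuity show that every solution
of the truncated equation, on any interval $[0,T]$, coincides with $\overline C$.
We now write $C^{(K)}$ for $\overline C$.

\emph{Step 2: removing the truncation.} We work on the event where the conclusion
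of Step 1 holds for all $K$. A \cadlag\ path has bounded jumps on bounded
intervals. So, given $\ell>0$, for all large $K$ the truncated and original
equations have the same solutions with values in $[0,\ell]^m$. By Step 1, these
solutions are restrictions of $C^{(K)}$.

Consequently, any two solutions of the original equation agree where both are
defined. Moreover, a solution exists near $t=0$, because $C^{(K)}$ starts at $0$
and is continuous. Let $\zeta>0$ be the supremum of those $T$ for which there is a
solution on $[0,T]$, and let $C$ be the resulting solution on $[0,\zeta)$. Suppose
that $\zeta<\infty$ and that $|C|\leq\ell-1$ on $[0,\zeta)$. For large $K$ we then
have $C=C^{(K)}$ on $[0,\zeta)$. But $C^{(K)}$ remains in $[0,\ell]^m$ a little
beyond $\zeta$, and solves the original equation while it does. This contradicts
the definition of $\zeta$.

Finally, taking $\ell>|x|$ shows that $C_t<x$ if and only if $C^{(K)}_t<x$ for all
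large $K$. Thus $C$ inherits \eqref{stopping} from the $C^{(K)}$.
\end{proof}

\section{Construction of affine processes on $\re_+^m\times\re^n$}\label{law}

Proposition \ref{uniqueness} determines $Z^1,\dots,Z^m$ on $[0,\zeta)$; we keep the
notation $C=(C^1,\dots,C^m)$. Let $W_t$ be the row vector of the last $n$
coordinates of $z+Y_t+\sum_iX^i\circ C^i_t$. The last $n$ equations of \eqref{tce}
form a linear differential equation with forcing term $W$, whose only solution is
\[
(C^{m+1}_t,\dots,C^{m+n}_t)=\int_0^tW_s\,e^{(t-s)\beta}\,ds.
\]
This proves the existence and uniqueness in Theorem \ref{main}. The solution $Z$ is
\cadlag\ on $[0,\zeta)$.

For the moment we ignore killing. Put $Z_t=\Delta$ for $t\geq\zeta$, and let
$(\G_t)$ be the natural filtration of $Z$. Then
\begin{equation}\label{adapted}
A\cap\{C_t<x\}\in\F_{x,t}\quad\text{for all }A\in\G_t.
\end{equation}
Indeed, for $s\leq t$, \eqref{stopping} gives
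$\{C_s<y,\,C_t<x\}=\{C_s<x\wedge y\}\cap\{C_t<x\}\in\F_{x,t}$. So on the event
$\{C_t<x\}$ the variable $C_s$ is $\F_{x,t}$-measurable, and hence so are
$X^i\circ C^i_s$ and $Z_s$.

For $r<\zeta$ and $u\in U$, define
\[
\Gamma_r=\gamma_0r+\sum_{i=1}^m\gamma_iC^i_r
\quad\text{and}\quad
L_r(u)=u\cdot Z_r-\int_0^r\bigl[R(u)\cdot Z_q+F(u)\bigr]dq-\Gamma_r.
\]
Fix $t>0$ and $K>0$, and let
\[
\rho=t\wedge\inf\{r<\zeta:Z^1_r+\dots+Z^m_r>K\}.
\]
If $\zeta<\infty$, then $C$ is unbounded on $[0,\zeta)$, and so is
$Z^1+\dots+Z^m$. Hence $\rho<\zeta$ in all cases. Note also that $C_\rho\leq Kt$
and that $\{\rho<q\}\in\G_q$ for every $q$.

\begin{lemma}\label{martingale}
For $u\in U$, the process $(e^{L_{r\wedge\rho}(u)},r\geq0)$ is a
$(\G_r)$-martingale.
\end{lemma}
\begin{proof}
Consider
\[
M_{x,r}=e^{u\cdot(z+Y_r)-r(F(u)+\gamma_0)}
\prod_{i=1}^me^{u\cdot X^i_{x_i}-x_i(R_i(u)+\gamma_i)}.
\]
By \eqref{tce} and \eqref{exponents}, the terms containing $\beta$ cancel in
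$L_r(u)$, and $e^{L_r(u)}=M_{C_r,r}$. The factors of $M$ are independent square
integrable martingales. Put $a^*=(Kt,\dots,Kt,t)$ and $\xi=M_{a^*}$. Then
$\se(\xi\mid\F_a)=M_{a\wedge a^*}$, and $\sup_{a\leq a^*}|M_a|$ is integrable by
Doob's inequality.

Let $s\leq r$ and $A\in\G_s$. We must show that $\se(e^{L_{r\wedge\rho}(u)};A)$
does not depend on $r\geq s$. This is clear if $A\subset\{\rho<s\}$, so assume that
$A\subset\{\rho\geq s\}$. With $\sigma=r\wedge\rho$, we then have
$A\cap\{\sigma<q\}\in\G_q$ for every $q$. By the continuity of $C$ and
\eqref{adapted},
\[
A\cap\{C_\sigma<x,\ \sigma<v\}
=\bigcup_{q<v,\ q\in\mathbb{Q}_+}A\cap\{\sigma<q\}\cap\{C_q<x\}\in\F_{x,v}.
\]
Lemma \ref{sampling}, applied to $S=(C_\sigma,\sigma)\leq a^*$, gives
$\se(e^{L_\sigma(u)};A)=\se(\xi;A)$, whatever the value of $r$.
\end{proof}

We now let $u$ move backwards along the Riccati flow of \textbf{P1}.

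\begin{lemma}\label{transform}
For $u\in U$, $0\leq s<t$ and $A\in\G_s$,
\[
\se\bigl(e^{u\cdot Z_t-\Gamma_t};A,\ t<\zeta\bigr)
=\se\bigl(e^{\phi(t-s,u)+\psi(t-s,u)\cdot Z_s-\Gamma_s};A,\ s<\zeta\bigr).
\]
\end{lemma}
\begin{proof}
For $r\leq t$ let $\theta(r)=\psi(t-r,u)\in U$, so that $\theta'=-R(\theta)$. When
also $r<\zeta$, let
\[
N_r=\exp\bigl(\theta(r)\cdot Z_r+\phi(t-r,u)-\Gamma_r\bigr).
\]
This process is bounded. Given a partition $s=r_0<\dots<r_k=t$, put
\[
\Lambda_l=L_{r_{l+1}\wedge\rho}(\theta(r_l))-L_{r_l\wedge\rho}(\theta(r_l))
\quad\text{and}\quad\Sigma=\sum_{l<k}\Lambda_l.
\]
On $\{\rho\leq s\}$ we have $\Sigma=0$. On $\{\rho>s\}$, let $p$ be the last index
with $r_p<\rho$. Summation by parts gives
\begin{equation}\label{abel}
\begin{split}
\Sigma={}&\theta(r_p)\cdot Z_\rho-\theta(s)\cdot Z_s
-\sum_{l=1}^p\bigl(\theta(r_l)-\theta(r_{l-1})\bigr)\cdot Z_{r_l}\\
&-\sum_{l=0}^p\int_{r_l}^{r_{l+1}\wedge\rho}
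\bigl[R(\theta(r_l))\cdot Z_q+F(\theta(r_l))\bigr]dq-(\Gamma_\rho-\Gamma_s).
\end{split}
\end{equation}
The last $n$ coordinates of $Z$ are multiplied here by imaginary numbers. The first
$m$ lie in $[0,K]$ before time $\rho$, and $\Real(v\cdot Z_\rho)\leq0$ for
$v\in U$. As $\theta$ is continuously differentiable, it follows that $\Real\Sigma$
is bounded above by a constant which does not depend on the partition. For the same
reasons each $e^{\Lambda_l}$ is bounded. Lemma \ref{martingale} gives
$\se(e^{\Lambda_l}\mid\G_{r_l})=1$, and therefore $\se(e^\Sigma\mid\G_s)=1$.

Let the mesh tend to $0$. The two sums in \eqref{abel} converge to
\[
\int_s^\rho\theta'(q)\cdot Z_q\,dq
\quad\text{and}\quad
\int_s^\rho\bigl[R(\theta(q))\cdot Z_q+F(\theta(q))\bigr]dq.
\]
These add up to $\int_s^\rho F(\theta(q))\,dq=\phi(t-s,u)-\phi(t-\rho,u)$. Hence
$e^\Sigma\to N_\rho/N_s$ on $\{\rho\geq s\}$, and by bounded convergence
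\[
\se(N_\rho;A,\ \rho\geq s)=\se(N_s;A,\ \rho\geq s).
\]
Now let $K\to\infty$. The events $\{\rho\geq s\}$ increase to $\{s<\zeta\}$. On
$\{t<\zeta\}$ we have $\rho=t$ for large $K$. On $\{\zeta\leq t\}$ we have
$Z^1_\rho+\dots+Z^m_\rho\geq K$; since $\Real\theta_1,\dots,\Real\theta_m$ are
negative and bounded away from $0$ on $[0,t]$, this forces $N_\rho\to0$. Bounded
convergence completes the proof.
\end{proof}

\begin{proof}[End of the proof of Theorem \ref{main}]
Let $Z^\dagger$ be the solution with killing. Given $X^1,\dots,X^m,Y$, on
$\{t<\zeta\}$, it is still alive at time $t$ with probability $e^{-\Gamma_t}$. On
$\{Z^\dagger_s\neq\Delta\}$, every event determined by $(Z^\dagger_r,r\leq s)$
coincides with an event of $\G_s$. So Lemma \ref{transform} says that, for
$s\leq t$ and $u\in U$,
\begin{equation}\label{conditional}
\se\bigl(e^{u\cdot Z^\dagger_t}\bigm|Z^\dagger_r,\ r\leq s\bigr)
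=e^{\phi(t-s,u)+\psi(t-s,u)\cdot Z^\dagger_s}.
\end{equation}
By continuity this extends to $u\in\overline U$. The case $s=0$ is \eqref{affine}
with $\Phi=e^\phi$. A subprobability measure on $\st$ is determined by its Fourier
transform, so \eqref{conditional} is also the Markov property.

To check stochastic continuity, take $u\in i\re^{m+n}$ and put
$w=\psi(t-s,u)-u\in\overline U$. Two applications of \eqref{conditional} give
\[
\se\bigl(e^{u\cdot(Z^\dagger_t-Z^\dagger_s)};Z^\dagger_t\neq\Delta\bigr)
=e^{\phi(t-s,u)+\phi(s,w)+z\cdot\psi(s,w)}.
\]
The right-hand side is continuous in $(s,t)$, and for $s=t$ it equals
$\p(Z^\dagger_t\neq\Delta)$. So the survival probability is continuous in time and,
by L\'evy's continuity theorem, so is $Z^\dagger$ in probability. The laws of
$Z^\dagger$ therefore form an affine Markov family.

Conversely, given an affine Markov family, use \textbf{P2} to choose the driving
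processes, their killing rates and $\beta$. By \eqref{conditional}, the solution of
\eqref{tce} is a Markov process with the same transition function as the given
family. Hence the two have the same law.
\end{proof}

\begin{thebibliography}{CPU17}

\bibitem[BLP15]{BLP}
M. Barczy, Z. Li and G. Pap, \emph{Stochastic differential equation with jumps for
multi-type continuous state and continuous time branching processes with
immigration}, ALEA Lat. Am. J. Probab. Math. Stat. \textbf{12} (2015), 129--169.

\bibitem[Bic81]{Bic}
K. Bichteler, \emph{Stochastic integration and $L^p$-theory of semimartingales},
Ann. Probab. \textbf{9} (1981), 49--89.

\bibitem[CPU13]{CPU13}
M. E. Caballero, J. L. P\'erez Garmendia and G. Uribe Bravo, \emph{A Lamperti-type
representation of continuous-state branching processes with immigration}, Ann.
Probab. \textbf{41} (2013), 1585--1627.

\bibitem[CPU17]{CPU17}
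M. E. Caballero, J. L. P\'erez Garmendia and G. Uribe Bravo, \emph{Affine processes
on $\mathbb{R}_+^m\times\mathbb{R}^n$ and multiparameter time changes}, Ann. Inst.
Henri Poincar\'e Probab. Stat. \textbf{53} (2017), 1280--1304. Our references are
to arXiv:1501.03122.

\bibitem[CL26]{CL}
L. Chaumont and C. Lamoureux, \emph{On conservativity of multitype continuous-state
branching processes}, arXiv:2610.23649 (2026).

\bibitem[CM21]{CM}
L. Chaumont and M. Marolleau, \emph{Extinction times of multitype, continuous-state
branching processes}, arXiv:2109.02912 (2021).

\bibitem[DFS03]{DFS}
D. Duffie, D. Filipovi\'c and W. Schachermayer, \emph{Affine processes and
applications in finance}, Ann. Appl. Probab. \textbf{13} (2003), 984--1053.

\bibitem[FL10]{FL}
Z. Fu and Z. Li, \emph{Stochastic equations of non-negative processes with jumps},
Stochastic Process. Appl. \textbf{120} (2010), 306--330.

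\bibitem[GT14]{GT}
N. Gabrielli and J. Teichmann, \emph{Pathwise construction of affine processes},
arXiv:1412.7837 (2014).

\bibitem[Kal06]{Kal}
J. Kallsen, \emph{A didactic note on affine stochastic volatility models}, From
Stochastic Calculus to Mathematical Finance, Springer, Berlin, 2006, pp.~343--368.

\bibitem[Kam32]{Kam}
E. Kamke, \emph{Zur Theorie der Systeme gew\"ohnlicher Differentialgleichungen.
II}, Acta Math. \textbf{58} (1932), 57--85.

\bibitem[KST11]{KST}
M. Keller-Ressel, W. Schachermayer and J. Teichmann, \emph{Affine processes are
regular}, Probab. Theory Related Fields \textbf{151} (2011), 591--611.

\bibitem[Kur80a]{KurA}
T. G. Kurtz, \emph{Representations of Markov processes as multiparameter time
changes}, Ann. Probab. \textbf{8} (1980), 682--715.

\bibitem[Kur80b]{KurB}
T. G. Kurtz, \emph{The optional sampling theorem for martingales indexed by
directed sets}, Ann. Probab. \textbf{8} (1980), 675--681.

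\bibitem[Lam67]{Lam}
J. Lamperti, \emph{Continuous state branching processes}, Bull. Amer. Math. Soc.
\textbf{73} (1967), 382--386.

\bibitem[Rog68]{Rog}
B. A. Rogozin, \emph{The local behavior of processes with independent increments},
Teor. Verojatnost. i Primenen. \textbf{13} (1968), 507--512.

\bibitem[Sat99]{Sato}
K. Sato, \emph{L\'evy processes and infinitely divisible distributions}, Cambridge
University Press, Cambridge, 1999.

\bibitem[YW71]{YW}
T. Yamada and S. Watanabe, \emph{On the uniqueness of solutions of stochastic
differential equations}, J. Math. Kyoto Univ. \textbf{11} (1971), 155--167.

\end{thebibliography}
\end{document}
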